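\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Projections of martingale transforms on manifolds:\\ the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\~nuelos and Baudoin proved that projections of martingale transforms on manifolds are bounded on $L^p$, $1<p<\infty$. We determine their behavior as $p\to1$. With no geometric assumptions, the best weak-type $(p,p)$ constant has exact order $(p-1)^{-1/2}\log\log\frac1{p-1}$, and a universal $L(\log L)^\beta$ weak-type inequality holds if and only if $\beta>1/2$. In particular, weak type $(1,1)$ fails. On $n$-dimensional manifolds of nonnegative Ricci curvature it holds with constant $C\sqrt n$, and this order is attained on $\R^n$.
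\end{abstract}

\tableofcontents

\section{Introduction}

Burkholder's inequalities \cite{Bur} give sharp $L^p$ bounds for many operators that can be written as conditional expectations of martingale transforms; see the survey \cite{Ban}. Martingale transforms are also of weak type $(1,1)$. Conditional expectation is not bounded on $L^{1,\infty}$, however, so this property does not pass to the projections. In this paper we find the correct substitute for the operators studied by Ba\~nuelos and Baudoin \cite{BB}.

Let $\M$ be a smooth manifold with a smooth measure $\mu$, let $X=(X_1,\dots,X_d)$ be locally Lipschitz vector fields, and let $V\le0$ be smooth. Let
\[
L=-\frac12\sum_{i=1}^dX_i^*X_i+V
\]
be the generator of the closure of the form $\cE(f,g)=\int(\frac12Xf\cdot Xg-Vfg)\,d\mu$ on $C_0^\infty(\M)$. This is a Dirichlet form, so $P_t=e^{tL}$ is a symmetric sub-Markov semigroup. Unlike \cite{BB}, we do not need essential self-adjointness or non-explosion. For a bounded measurable real matrix function $A(t,x)$, with $\|A\|$ the supremum of its operator norm, the operator $\cS_A=\sum_{i,j}\int_0^\infty P_tX_i^*A_{ij}(t)X_jP_t\,dt$ is defined by
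\begin{equation}\label{def}
\int g\,\cS_Af\,d\mu=\int_0^\infty\!\!\int A\,XP_tf\cdot XP_tg\,d\mu\,dt .
\end{equation}
Since $\int_0^\infty\|XP_tf\|_2^2\,dt\le\|f\|_2^2$, its norm on $L^2$ is at most $\|A\|$.

The main theorem of \cite{BB} states that
\begin{equation}\label{strong}
\|\cS_Af\|_p\le C_p\|A\|\,\|f\|_p,\qquad1<p<\infty,
\end{equation}
with the sharp value $C_p=\max\{p-1,(p-1)^{-1}\}$ when $V=0$. Ba\~nuelos and Os\c ekowski \cite[Theorem 1.1]{BO} obtained the same value for every $V\le0$. Near $p=1$ this gives a weak-type $(p,p)$ constant $(p-1)^{-1}$ and, by extrapolation, an $L\log L$ estimate. We know of no better bounds in this generality.

More is known in special cases. On $\R^n$, Perlmutter \cite{Per} showed that $\cS_A$ is a Calder\'on--Zygmund operator, and recalled the question of whether its weak-type $(1,1)$ bound is independent of $n$. Following the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms, Ba\~nuelos, Hormozi and Volberg \cite{BHV} proved sharp dimension-free bounds for constant symmetric matrices. They leave open the weak-type problem for general martingale projections.

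Write $\|F\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\mu\{|F|>\lambda\}^{1/p}$ and set
\[
\omega(N)=\sqrt N\,\log\log(N+16),\qquad
\Phi_\beta(s)=\begin{cases}s^2,&0\le s\le1,\\ s(1+\log s)^\beta,&s>1.\end{cases}
\]
The letters $C,c$ denote positive absolute constants. We state the inequalities for real $f\in L^1\cap L^\infty$; they extend by density. Our main result is the following.

\begin{theorem}\label{main}
Let $\|A\|\le1$.
\begin{itemize}
\item[(i)] For $1<p\le2$,
\[
\|\cS_Af\|_{p,\infty}\le C\,\omega\Big(\frac1{p-1}\Big)\|f\|_p .
\]
\item[(ii)] For $\beta>1/2$ there is $C_\beta$, depending only on $\beta$, such that
\[
\mu\{|\cS_Af|>\lambda\}\le C_\beta\int\Phi_\beta(|f|/\lambda)\,d\mu,\qquad\lambda>0 .
\]
\item[(iii)] Both estimates are optimal. For every $1<p\le2$, the best constant in (i) over all $\M,L,A$ is at least $c\,\omega(1/(p-1))$. No constant depending only on $\beta$ works in (ii) when $\beta\le1/2$. This is so even for $V=0$, smooth $A$, and complete weighted Riemannian manifolds.
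\end{itemize}
\end{theorem}

Part (ii) strengthens \eqref{strong}. Integration against $\lambda^{p-1}d\lambda$ gives \eqref{strong} for $1<p<2$, though not its best constant, and duality gives the range $p>2$. Part (iii) rules out a general weak-type $(1,1)$ inequality. We do not determine the optimal Orlicz function to within iterated logarithms.

Under a curvature assumption the endpoint itself is reached. In the next statement $L=\frac12\Delta$, $X=\nabla$, and $A(t,\cdot)$ is a field of endomorphisms of the tangent bundle.

\begin{theorem}\label{ricci}
On a complete $n$-dimensional Riemannian manifold of nonnegative Ricci curvature,
\[
\|\cS_Af\|_{1,\infty}\le C\sqrt n\,\|A\|\,\|f\|_1 .
\]
On $\R^n$ the best constant, taken over all $A$, is at least $c\sqrt n$.
\end{theorem}

Thus the dimension-free question has a negative answer for variable $A$.

Several ingredients come from earlier work. Our exceptional set is produced by the filling scheme of Chacon and Ornstein \cite{CO} (see also Rost \cite{Ros}). This is a discrete form of the partial balayage used for weak-type estimates in \cite{OSS,CJLL,SS,BHV}. Lemma \ref{energy}(a) is a variant of Stein's energy inequality \cite{Ste}, and an entropy argument gives an endpoint bound for the Poisson $g$-function in \cite{LLL}. The iterated logarithm comes from the Rademacher--Menshov decomposition, and its necessity from the triangular truncation of the Hilbert matrix \cite{KP}. Delaying mass in a set of very small measure, as our example does, is an idea of Ornstein \cite{Orn}; see also Tao \cite{Tao}.

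In \S2 we prove the martingale inequality that we need. Theorem \ref{main} is proved in \S3 and Theorem \ref{ricci} in \S4.

\section{A martingale inequality}

The following lemma bounds the oscillations of a martingale on lacunary intervals after a random time, which need not be a stopping time. We write $\osc(m;I)=\sup_{s,t\in I}|m(t)-m(s)|$.

\begin{lemma}\label{chain}
Let $\rho_k>0$, $k\in\mathbb Z$, satisfy $\rho_{k+1}\ge2\rho_k$. Let $m$ be an $L^2$-bounded martingale starting at $0$, either continuous or indexed by finitely many times. Then
\[
\E\sup_{\sigma\ge0}\sum_k\osc\big(m;\sigma+[\rho_k,\rho_{k+2}]\big)^2\le C\sup_t\E\,m(t)^2 .
\]
\end{lemma}

\begin{proof}
A martingale indexed by $t_0<\dots<t_K$ can be realized on Wiener space, with $m(t_{j+1})$ a function of the earlier values and of the Brownian increment over $[t_j,t_{j+1}]$. Conditional expectations then interpolate it continuously. So we may assume that $m$ is continuous, and it suffices to treat the intervals $I_k=\sigma+[\rho_k,\rho_{k+1}]$.

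We first make an observation. Let $M$ be a continuous martingale with $q=\langle M\rangle_\infty$ bounded, and let $\tau_0\le\tau_1\le\cdots$ be finitely many stopping times. Put $\xi_k=\osc(M;[\tau_{k-1},\tau_k])^2$ and $S=\sum\xi_k$, and let $q_k$ be the corresponding increments of $\langle M\rangle$. The Burkholder--Davis--Gundy inequalities give $\E\xi_k^2\le C\E q_k^2$ and $\E(\xi_k|\mathcal F_{\tau_{k-1}})\le C\E(q_k|\mathcal F_{\tau_{k-1}})$. Expanding the square, we get $\E S^2\le C\E q^2+C\E(Sq)$, and hence
\begin{equation}\label{bdg}
\E S^2\le C\E q^2 .
\end{equation}

Put $a(t)=\langle m\rangle_t$. For $r\in\mathbb Z$ and $i\ge1$ define
\[
T_{r,i}=\inf\{t:a(t)\ge i2^r\},\qquad m^{r,i}=\int 1_{\{(i-1)2^r\le a<(i+2)2^r\}}\,dm,
\]
\[
Y_{r,i}=\osc(m^{r,i};[0,\infty))^2+\sum_k\osc\big(m^{r,i};T_{r,i}+[\rho_{k-1},\rho_{k+1}]\big)^2 ,
\]
the sum being $0$ if $T_{r,i}=\infty$. Applying \eqref{bdg} to even and odd $k$ separately gives
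\[
\E Y_{r,i}^2\le C\E q_{r,i}^2,\qquad q_{r,i}=\min\{(a(\infty)-(i-1)2^r)_+,\,3\cdot2^r\}.
\]

Now fix a path and $\sigma\ge0$. Let $K_r$ be the set of $k$ such that
\[
2^r<a(\sigma+\rho_{k+1})-a(\sigma)\le2^{r+1}.
\]
It is an interval of integers, bounded below, and it is empty unless $2^r<a(\infty)$. If $k$ lies in no $K_r$, then $m$ is constant on $I_k$.

Let $i=i(r)=\lfloor2^{-r}a(\sigma)\rfloor+1$. For $k\in K_r$, the martingales $m$ and $m^{r,i}$ have the same increments on $I_k$, and $\sigma<T_{r,i}\le\sigma+\rho_{k+1}$. If also $k-2\in K_r$, then $T_{r,i}\le\sigma+\rho_{k-1}$, so that $I_k\subset T_{r,i}+[\rho_{k-1},\rho_{k+1}]$. This covers all but two elements of $K_r$. Therefore
\[
\sum_k\osc(m;I_k)^2\le2\sum_{2^r<a(\infty)}Y_{r,i(r)}
\le2\sum_{r}\sum_{i\ge1}\frac{Y_{r,i}^2}{2^r\sqrt i}+2\sum_{2^r<a(\infty)}2^r\sqrt{i(r)} .
\]
The last sum is at most $Ca(\infty)$, because $2^ri(r)\le2a(\infty)$. The double sum does not depend on $\sigma$, and its expectation is at most
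\[
C\E\sum_{r,i}\frac{q_{r,i}^2}{2^r\sqrt i}\le C\E\Big(\sum_{2^r\le a(\infty)}\sqrt{2^ra(\infty)}+\sum_{2^r>a(\infty)}\frac{a(\infty)^2}{2^r}\Big)\le C\E\,a(\infty).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

In \S\S3.1--3.3 we assume that $0\le f\in L^1\cap L^\infty$ and that $g\in L^2$ satisfies $|g|\le1$. We put $u(t)=P_tf$ and $v(t)=P_tg$. The symbol $\iint$ denotes integration with respect to $d\mu\,dt$, over all $t>0$ unless indicated otherwise.

\subsection{Energy estimates}

For bounded $\psi,\phi$ in the domain of $L$, the Leibniz rule gives
\begin{equation}\label{leib}
\begin{split}
\int\phi^2L\psi&=-\int\phi\,X\psi\cdot X\phi+\int V\psi\phi^2,\\
2\int\psi\phi L\phi&=-\int\psi|X\phi|^2-\int\phi\,X\psi\cdot X\phi+2\int V\psi\phi^2 .
\end{split}
\end{equation}

\begin{lemma}\label{energy}
{\rm(a)} For $\varepsilon>0$,
\[
\iint\frac{|Xu|^2}{1+u}\le2\log(1+\|f\|_\infty)\|f\|_1,\qquad
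\iint\frac{|Xu|^2}{(1+u)^{1+\varepsilon}}\le\frac2\varepsilon\|f\|_1 .
\]
{\rm(b)} Suppose that $f\le e^N$, where $N\ge1$. Let $\Psi(z)$ be the function $(t,x)\mapsto XP_{zt}g(x)$, regarded as an element of $L^2(u\,d\mu\,dt;\mathbb C^d)$. Then
\[
\|\Psi'(z)\|^2\le CN^5(\|f\|_1+\|g\|_2^2),\qquad \tfrac12\le z\le\tfrac32 .
\]
\end{lemma}

\begin{proof}
(a) For $\varepsilon\ge0$, let $\Theta(0)=\Theta'(0)=0$ and $\Theta''(s)=(1+s)^{-1-\varepsilon}$. Then
\[
-\frac d{dt}\int\Theta(u)=\cE(u,\Theta'(u))\ge\frac12\int\Theta''(u)|Xu|^2 .
\]
Integrate in $t$ and use $0\le\Theta(s)\le s\Theta'(s)$.

(b) The function $\Psi$ is holomorphic in $\operatorname{Re}z>0$, and the spectral theorem gives
\begin{equation}\label{complex}
\|\Psi(z)\|^2\le e^N\|g\|_2^2/\operatorname{Re}z .
\end{equation}
For $z\in[\frac12,\frac32]$ put $\phi(t)=P_{zt}g$. By \eqref{leib},
\[
z\int u|X\phi|^2\le-\frac d{dt}\int u\phi^2+(1+z)\int|Xu||X\phi| .
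\]
Integrating, and using (a) and the Cauchy--Schwarz inequality, we obtain
\[
\|\Psi(z)\|^2\le2\|f\|_1+C(N\|f\|_1)^{1/2}\big(\|\Psi(z)\|^2+\|g\|_2^2\big)^{1/2}.
\]
Hence $\|\Psi(z)\|^2\le C(N\|f\|_1+\|g\|_2^2)$ on $[\frac12,\frac32]$.

Let $\Pi$ be the Taylor polynomial of $\Psi$ at $1$ of degree $D=\lceil4N\rceil$. By \eqref{complex} and Cauchy's estimates on $|z-1|=\frac34$, both $\Psi-\Pi$ and its derivative have norm at most $C\|g\|_2$ on $[\frac12,\frac32]$. Markov's inequality for polynomials, applied to $\operatorname{Re}\langle\Pi,e\rangle$ for unit vectors $e$, gives $\sup\|\Pi'\|\le2D^2\sup\|\Pi\|$ on this interval. The claim follows.
\end{proof}

\subsection{The filling scheme}

Fix $t_0>0$ and an integer $J\ge1$, and put $t_j=2^{j/J}t_0$. Starting from $f_0=P_{t_0}f$, define
\[
k_j=\min\Big\{f_j,\,1-\sum_{i<j}k_i\Big\},\qquad w_j=f_j-k_j,\qquad f_{j+1}=P_{t_{j+1}-t_j}w_j .
\]
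Thus $k_j$ is the mass stopped at time $t_j$, and $w_j$ is the mass that keeps moving. Let $h=\sum_jk_j$ and $\Omega=\{h=1\}$. Since $\|f_{j+1}\|_1\le\|f_j\|_1-\|k_j\|_1$, we have
\begin{equation}\label{fill}
0\le h\le1,\qquad\mu(\Omega)\le\|h\|_1\le\|f\|_1,\qquad w_j=0\ \text{ outside }\Omega .
\end{equation}
By induction,
\begin{equation}\label{split}
u(t)=P_{t-t_j}w_j+\sum_{i\le j}P_{t-t_i}k_i,\qquad t_j\le t<t_{j+1}.
\end{equation}

\begin{lemma}\label{stopped}
$\displaystyle\sum_i\iint_{t>t_i}(P_{t-t_i}k_i)\,|Xv(t)|^2\le2\|g\|_2^2$.
\end{lemma}

\begin{proof}
Put $H_s=\int_s^\infty|X\partial_tv(t)|\,dt$. Since $Xv(t)\to0$ in $L^2$ as $t\to\infty$, we have $|Xv(t_i+s)|\le H_s$. By the symmetry of $P_s$ and Hardy's inequality, the sum is at most
\[
\int h\int_0^\infty P_s(H_s^2)\,ds\,d\mu\le\int_0^\infty\|H_s\|_2^2\,ds\le4\int_0^\infty t^2\|X\partial_tv\|_2^2\,dt .
\]
The spectral theorem bounds the right side by $2\|g\|_2^2$.
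\end{proof}

\subsection{A weighted square function estimate}

\begin{proposition}\label{key}
Let $f\le e^N$ with $N\ge1$, let $J=\lceil4N^3\rceil$, and put $\ell=\log\log(N+16)$. If $g$ vanishes on $\Omega$, then
\[
\iint_{t>t_0}u\,|Xv|^2\le C\big(\|f\|_1+\ell^2\|g\|_2^2\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: discretization.} For $t_j\le t<t_{j+1}$ put $\tilde v(t)=v(2t_j-t)$. Since $1-2/J\le(2t_j-t)/t\le1$, we have the pointwise bound $|X(v-\tilde v)|\le\int_{1-2/J}^1|\Psi'(z)|\,dz$. Lemma \ref{energy}(b) gives
\[
\iint_{t>t_0}u\,|X(v-\tilde v)|^2\le C(\|f\|_1+\|g\|_2^2).
\]
By \eqref{split} and Lemma \ref{stopped}, it is now enough to bound, uniformly in $K$,
\begin{equation}\label{goal}
\sum_{j<K}\iint_{t_j<t<t_{j+1}}(P_{t-t_j}w_j)\,|X\tilde v|^2 .
\end{equation}

\emph{Step 2: a martingale.} Let $(Z_j)$ be the Markov chain with initial measure $f_0\mu$ and transition operators $P_{t_{j+1}-t_j}$. Lost mass is sent to a cemetery $\partial$, where all functions vanish. The underlying measure $\Pro$ has total mass at most $\|f\|_1$.

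Using independent randomizations, which we include in the filtration, declare the chain stopped at step $j$ with probability $k_j(Z_j)/f_j(Z_j)$, if it has not been stopped before. No stopping occurs at $\partial$, and the chain itself continues after stopping. Let $\nu\le\infty$ be the stopping index. On $\M$, the law of $Z_j$ is $k_j\mu$ on $\{\nu=j\}$ and $w_j\mu$ on $\{\nu>j\}$. In particular, $Z_\nu$ has law $h\mu\le\mu$ on $\{\nu<\infty\}$.

Write $\E_j$ for conditional expectation at step $j$, and note that $t_{j+J}=2t_j$. Set
\[
D_j=1_{\{\nu>j\}}(\E_{j+1}-\E_j)\,g(Z_{j+J}),\qquad m(t_j)=\sum_{i<j}D_i,\qquad Q=\E\,m(t_K)^2 .
\]
With $\epsilon=t_{j+1}-t_j$ and $\phi=v(2t_j-t_{j+1})$, we have
\[
\E D_j^2=\int w_j\big(P_\epsilon(\phi^2)-(P_\epsilon\phi)^2\big)
=\int_0^\epsilon\frac d{ds}\int(P_sw_j)(P_{\epsilon-s}\phi)^2\,d\mu\,ds .
\]
By \eqref{leib}, the derivative is at least $\int(P_sw_j)|XP_{\epsilon-s}\phi|^2$. Hence \eqref{goal} is at most $Q$.

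We also have $\E D_j^2=\E[D_jg(Z_{j+J})]$. On $\{\nu>j+J\}$ the point $Z_{j+J}$ lies in $\Omega\cup\{\partial\}$, where $g=0$. On $\{\nu=i\}$ with $j<i\le j+J$, we condition at step $i$. This gives
\begin{equation}\label{Q}
Q=\E\Big[1_{\{\nu<\infty\}}\sum_{\nu-J\le j<\nu}G(x_j)D_j\Big],
\end{equation}
where only indices $0\le j<K$ occur and
\[
\sigma=t_\nu/2,\qquad x_j=t_j-\sigma,\qquad G(x)=P_{2x}g(Z_\nu).
\]
We use a version of $P_{2x}g(z)$ that is $C^1$ in $x>0$ for almost every $z$. Note that $|G|\le1$.

\emph{Step 3: a pathwise bound.} Let $m^*=\max_{j\le K}|m(t_j)|$. The term $j=\nu-J$ in \eqref{Q}, if present, is at most $2m^*$. For the other terms, $x_j=\sigma(2^{i/J}-1)$ with $1\le i<J$, so that
\[
\sigma/(2J)\le x_j<\sigma,\qquad x_{j+1}\le3x_j .
\]
For $r\ge0$ and $k\in\mathbb Z$ put $\rho^r_k=4^{k2^r}$ and $I^r_k=[\rho^r_k,\rho^r_{k+1})$. Any sum of consecutive $D_j$ with $x_j\in I_k^r$ is bounded in absolute value by
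\[
o_k^r=\osc\big(m;\sigma+[\rho^r_k,\rho^r_{k+2}]\big).
\]
Put $O_r^2=\sum_k(o^r_k)^2$ on $\{\nu<\infty\}$, and $O_r=0$ elsewhere. Lemma \ref{chain} gives $\E O_r^2\le CQ$.

Let $G_r$ be the step function equal to $G(\rho_k^r)$ on $I_k^r$. Let $R$ be the least integer with $4^{2^R}\ge2J$, so that $R\le C\ell$. Write
\[
G=(G-G_0)+\sum_{r<R}(G_r-G_{r+1})+G_R .
\]
The points $x_j$ lie in at most two of the intervals $I_k^R$, so $G_R$ contributes at most $4m^*$ to the sum in \eqref{Q}. For the other pieces, define
\[
\alpha_r^2=\sum_k\big|P_{2\rho^r_k}g-P_{2\rho^r_{k-1}}g\big|^2,\qquad
\alpha_*^2=\int_0^\infty x\,|\partial_xP_{2x}g|^2\,dx .
\]
By the spectral theorem, $\|\alpha_r\|_2\le\|g\|_2$ and $\|\alpha_*\|_2\le\|g\|_2$.

On $I^r_k$, the function $G_r-G_{r+1}$ equals either $0$ or $G(\rho^r_k)-G(\rho^r_{k-1})$. It therefore contributes at most $\alpha_r(Z_\nu)O_r$. Finally,
\[
\Big|\sum_{x_j\in I_k^0}(G-G_0)(x_j)D_j\Big|
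=\Big|\int_{I^0_k}G'(x)\sum_{x_j\in I_k^0,\ x_j>x}D_j\,dx\Big|\le o_k^0\int_{I_k^0}|G'| ,
\]
so by Cauchy--Schwarz $G-G_0$ contributes at most $2\alpha_*(Z_\nu)O_0$.

We insert these bounds in \eqref{Q}. Doob's inequality and the fact that the law of $Z_\nu$ is at most $\mu$ yield
\[
Q\le CQ^{1/2}\big(\|f\|_1^{1/2}+(R+1)\|g\|_2\big).
\]
Since $Q$ is finite, the proposition follows.
\end{proof}

\subsection{The upper bounds}

We will use the following observation twice. If $A_k\to A$ boundedly almost everywhere and $f\in L^2$, then \eqref{def} gives
\begin{equation}\label{approx}
\|(\cS_{A}-\cS_{A_k})f\|_2^2\le\iint|(A-A_k)XP_tf|^2\longrightarrow0 .
\end{equation}

\begin{proposition}\label{bounded}
Let $\|A\|\le1$, $N\ge1$ and $\lambda>0$. If $f\in L^1$ and $|f|\le\lambda e^N$, then
\[
\mu\{|\cS_Af|>\lambda\}\le C\,\omega(N)\|f\|_1/\lambda .
\]
\end{proposition}

\begin{proof}
Suppose first that $0\le f\le e^N$ and that $A$ vanishes for $t\le t_0$. Take $\Omega$ as in Proposition \ref{key} and put
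\[
E=\{|\cS_Af|>\omega(N)/4\}\setminus\Omega,\qquad g=1_E\sgn(\cS_Af).
\]
The set $E$ has finite measure, since $\cS_Af\in L^2$. Lemma \ref{energy}(a) and Proposition \ref{key} give
\begin{align*}
\tfrac14\sqrt N\,\ell\,\mu(E)&\le\Big(\iint\frac{|Xu|^2}{1+u}\Big)^{1/2}\Big(\iint_{t>t_0}(1+u)|Xv|^2\Big)^{1/2}\\
&\le C(N\|f\|_1)^{1/2}\big(\|f\|_1+\ell^2\mu(E)\big)^{1/2}.
\end{align*}
Thus $\mu(E)\le C\|f\|_1$, and $\mu(\Omega)\le\|f\|_1$ by \eqref{fill}.

Now let $t_0\to0$, using \eqref{approx}, and write $f=f^+-f^-$. We obtain $\mu\{|\cS_Af|>\omega(N)\}\le C\|f\|_1$ whenever $|f|\le e^N$. Since $\omega(2N)\le e^N$, this can be applied to $\omega(2N)f/\lambda$, with $2N$ in place of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By homogeneity it suffices to estimate $\mu\{|\cS_Af|>1\}$. Let $0=N_0<N_1<\cdots$ with $N_k\ge k$, and let $f^{(k)}$ be the restriction of $f$ to $\{e^{N_{k-1}}<|f|\le e^{N_k}\}$. We apply the $L^2$ bound to $f1_{\{|f|\le1\}}$ at level $1/2$. We apply Proposition \ref{bounded} to $f^{(k)}$ at level $1/(4k^2)$, with $N=3N_k$. This gives
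\[
\mu\{|\cS_Af|>1\}\le4\int_{\{|f|\le1\}}f^2+C\sum_{k\ge1}k^2\omega(N_k)\|f^{(k)}\|_1 .
\]
For (i), take $N_k=k/(p-1)$. Then $\|f^{(k)}\|_1\le e^{1-k}\|f\|_p^p$ and $\omega(N_k)\le Ck\,\omega(N_1)$. The right side is at most $C\omega(N_1)\|f\|_p^p$, which gives (i) because $\omega\ge1$.

For (ii), take $N_k=2^k$ for $k\ge1$, and note that $k^2\omega(N_k)\le C_\beta(1+N_{k-1})^\beta$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{example}
Let $n$ be a sufficiently large integer and let $N\ge n^{40n}$. There are a complete weighted Riemannian structure on $\M=\R^{2n+1}$ with $\mu(\M)=1$, a matrix function with $\|A\|\le1$, and a function $f$ with $0\le f\le e^{6N}$ and $\|f\|_1=1$, such that for $V=0$,
\[
\mu\{|\cS_Af|>c\sqrt N\log n\}\ge1/7 .
\]
\end{proposition}

In the example, the mass of $f$ travels at unit speed along a line and reaches the bulk of $\mu$ at time $2$. The matrix $A$ acts in $n$ short windows just after time $1$. The second factor $P_t$ in $\cS_A$ then delivers the contribution of each window to the bulk, where it is truncated to a subspace depending on the window.

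\begin{proof}
Throughout, $o(1)$ refers to $n\to\infty$, uniformly in $N\ge n^{40n}$.

\emph{Step 1: the manifold.} By Hilbert's inequality, the $n\times n$ matrix $\mathsf H$ with zero diagonal and off-diagonal entries $1/(\pi(j-k))$ is a contraction. Hence the rows $\theta_1,\dots,\theta_n\in\R^{2n}$ of $\big(\mathsf H,(I-\mathsf H\mathsf H^T)^{1/2}\big)$ are orthonormal. Put
\[
\delta_j=n^{-4j},\qquad\Lambda=\operatorname{diag}(n^6,n^{10},\dots,n^{4n+2},0,\dots,0),
\]
and let $\zeta=n^{-1/2}(1,\dots,1,0,\dots,0)\in\R^{2n}$, with $n$ nonzero entries.

Fix smooth functions $\chi,\tilde\chi$ with values in $[0,1]$ as follows. The function $\chi$ is supported in $(1,4)$ and equals $1$ on $[2,3]$. The function $\tilde\chi$ is even, is supported in $[-2,2]$, and equals $1$ on $[-1,1]$. The functions
\[
\chi_0(y)=\tilde\chi(y/\delta_{n+1}),\qquad\chi_j(y)=\chi\big((1-|y|)/\delta_j\big),\quad1\le j\le n,
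\]
have disjoint supports. Let $b$ be smooth and odd, with $0\le b\le1$ on $[0,\infty)$ and $b=1$ on $[1/N,\infty)$. Define
\[
\kappa=1+\frac1n\sum_{j=1}^n\frac{\chi_j}{\delta_j},\qquad H(y)=\int_0^yb\kappa,\qquad
B=\chi_0\Lambda^{1/2}+\sum_{j=1}^n\frac{\chi_j}{\sqrt{\delta_j}}\,\theta_j\otimes\theta_j .
\]
Let $\varrho$ be the probability density on $\R$ proportional to $\kappa e^{-NH}$; we also write $\varrho$ for the corresponding measure. Direct integration gives
\begin{equation}\label{tail}
\tfrac12e^{-NH(s)}\le\varrho\{|y|\ge s\}\le e^{1-NH(s)},\qquad s\ge1/N .
\end{equation}

On $\M=\R_y\times\R^{2n}_x$ take $\mu=\varrho\otimes\gamma$, where $\gamma$ is the standard Gaussian measure. The vector fields are $X_0=(2/(N\kappa))^{1/2}\partial_y$ and the components of $B(y)\nabla_x$ and $N^{-1}\nabla_x$. The associated metric is comparable to the Euclidean one, hence complete. As $\mu$ is finite, $L$ is both essentially self-adjoint and non-explosive.

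On functions of $y$, the operator $L$ acts as $L_0=(N\kappa)^{-1}\partial_y^2-b\,\partial_y$. Moreover,
\[
L(\phi(y)\cdot x)=(L_0\phi-W\phi)\cdot x,\qquad W=\tfrac12(B^2+N^{-2}I).
\]
If $Y$ is the diffusion generated by $L_0$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
P_t(\phi\cdot x)=\E_y[U_t\phi(Y_t)]\cdot x,\qquad\dot U_s=-U_sW(Y_s),\quad U_0=I .
\end{equation}

\emph{Step 2: the motion of $Y$.} The martingale part of $Y$ has variance at most $6/N$ at time $3$. So it stays below $N^{-1/4}$ in absolute value on $[0,3]$, except with probability at most $6N^{-1/2}$. Outside $[-1/N,1/N]$ the drift points to the origin with unit speed. Hence, for $|y|\ge1/2$, outside that exceptional event,
\begin{equation}\label{path}
\sup_{s\le3}\big||Y_s|-(|y|-s)_+\big|\le3N^{-1/4}\le3n^{-10n}.
\end{equation}
For $|y|\le1$, outside the same event, $Y$ reaches $[-1/N,1/N]$ by time $|y|+N^{-1/4}$. From there, the expected time to reach $0$ is at most
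\[
\int_0^{1/N}Ne^{NH(z)}\int_z^\infty\kappa e^{-NH}\,ds\,dz\le6/N .
\]
Thus $Y$ reaches $0$ by time $|y|+2N^{-1/4}$ with probability $1-o(1)$.

Consider the disjoint windows
\[
R_j=\{(t,y):2\delta_j\le1-|y|\le3\delta_j,\ \ |t-2+|y||\le\delta_j\},\qquad n/2\le j\le n .
\]
On $R_j$ we have $3\delta_j\le t-|y|\le7\delta_j$. Let $F\subset\R$ be a symmetric set with $\varrho(F)\ge1/2$. By \eqref{tail}, an independent stationary copy of the one-dimensional diffusion $|Y|$ starts below $1/2$ with probability $1-o(1)$. In that case it meets $|Y|$ no later than the time at which $Y$ reaches $0$. Coupling the two processes at their meeting time gives
\begin{equation}\label{mix}
\Pro_y(Y_t\in F)\ge\varrho(F)-o(1)\ge1/3,\qquad(t,y)\in R_j .
\end{equation}

\emph{Step 3: the test function.} Let $g=1_F(y)\,\zeta\cdot x$ and write $P_tg=\phi(t,y)\cdot x$. Fix $(t,y)\in R_j$. Let $\bar U$ solve the equation in \eqref{FK} with $Y_s$ replaced by $(|y|-s)_+$.

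The matrix $W$ is even and nonnegative, and has Lipschitz constant at most $Cn^{8n+6}$. Thus $U$ and $\bar U$ are contractions, and Duhamel's formula gives $\|U_t-\bar U_t\|\le n^{-2}$ whenever \eqref{path} holds. The deterministic path crosses the supports of $\chi_j,\dots,\chi_1$ and then enters that of $\chi_0$. Therefore
\[
\bar U_t=e^{-t/(2N^2)}\exp\Big(-\sum_{i\le j}a_i\,\theta_i\otimes\theta_i\Big)e^{-s\Lambda/2},
\]
with $0\le a_i\le3/2$ and $3\delta_j\le s\le8\delta_j$. We have $s\Lambda_{kk}\le8n^{-2}$ for $k<j$, and $s\Lambda_{kk}\ge3n^2$ for $j\le k\le n$. It follows that
\[
\theta_j\cdot e^{-s\Lambda/2}\zeta=\frac1{\pi\sqrt n}\sum_{k<j}\frac1{j-k}+O(n^{-2})\ge\frac{c\log n}{\sqrt n}.
\]
Combining this with \eqref{FK} and \eqref{mix}, we obtain
\begin{equation}\label{test}
\theta_j\cdot B(y)\phi(t,y)\ge\frac{c\log n}{\sqrt{n\delta_j}},\qquad(t,y)\in R_j .
\end{equation}

\emph{Step 4: the choice of $f$ and $A$.} Let $f=1_{\{|y|\ge2\}}/\varrho\{|y|\ge2\}$. Since $H(2)\le5$, \eqref{tail} gives $f\le e^{6N}$. The function $u=P_tf$ depends only on $(t,|y|)$, and $u\varrho$ is the density of $Y_t$ when $Y_0$ has density $f\varrho$.

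For $y>0$ put $\Gamma(t,y)=\Pro(|Y_t|>y)$. The heat equation gives $\partial_t\Gamma=-2(N\kappa)^{-1}\varrho\,\partial_yu$, that is,
\[
2\varrho\,|X_0u|=\sqrt{2N\kappa}\,|\partial_t\Gamma| .
\]
The variable $|Y_0|-2$ is exponential with mean $1/N$. Hence, by \eqref{path}, $\Gamma(\cdot,y)$ drops by at least $1/2$ across each time section of $R_j$. As $\kappa\ge1/(n\delta_j)$ there,
\begin{equation}\label{flux}
\iint_{R_j}|X_0u|\,\varrho\,dy\,dt\ge c\sqrt{N\delta_j/n}.
\end{equation}

The only nonzero component of $Xu$ is $X_0u$. On $R_j$, choose $A$ of norm at most $1$ so that $AXu$ equals $|X_0u|\,\theta_j$ in the components corresponding to $B\nabla_x$, and vanishes in the others. Put $A=0$ outside the windows. Summing over $j$, we get from \eqref{def}, \eqref{test} and \eqref{flux} that
\begin{equation}\label{pair}
\int g\,\cS_Af\,d\mu\ge c_1\sqrt N\log n
\end{equation}
with an absolute $c_1>0$. Note that $A$ does not depend on $F$.

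The space of functions linear in $x$ is invariant under $P_t$, and so is its orthogonal complement. For $g'$ in that complement, $\int\nabla_xP_tg'\,d\gamma=\int xP_tg'\,d\gamma=0$, and hence $\int g'\cS_Af\,d\mu=0$. Thus $\cS_Af=\psi(y)\cdot x$, where $\psi$ is even by symmetry.

The left side of \eqref{pair} equals $\int_F\psi\cdot\zeta\,\varrho\,dy$. So the symmetric set $F=\{|\psi|\le\frac12c_1\sqrt N\log n\}$ must satisfy $\varrho(F)<1/2$. A standard normal variable exceeds $1$ in absolute value with probability greater than $0.3$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Given a large $N$, take the largest $n$ with $n^{40n}\le N$. Then $\sqrt N\log n\ge c\,\omega(N)$. By \eqref{approx}, the matrix in Proposition \ref{example} can be made smooth, at the cost of changing the constants.

For $N=1/(p-1)$ we have $\|f\|_p\le e^6$ and $\|\cS_Af\|_{p,\infty}\ge c\,\omega(N)$. This proves the first claim for $p$ near $1$. For the remaining $p$, take $A=I$ on $\R$, for which $\cS_A$ is the identity.

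If $\beta\le1/2$ and $\lambda=c\,\omega(N)$, then $\int\Phi_\beta(f/\lambda)\le\sqrt{1+6N}/\lambda\to0$ as $N\to\infty$, whereas $\mu\{|\cS_Af|>\lambda\}\ge c$.
\end{proof}

\begin{remark}
Fix $n$ and take the disjoint union of the examples over a sequence $N\to\infty$. This gives a single operator $\cS_A$, on a disconnected manifold of fixed dimension, that is not of weak type $(1,1)$.
\end{remark}

\section{Applications}

We now prove Theorem \ref{ricci}. Lemmas \ref{energy}(a) and \ref{stopped} apply unchanged with $X=\nabla$.

\subsection{Manifolds of nonnegative Ricci curvature}

We use three known facts about $P_t=e^{t\Delta/2}$ on such a manifold. For $f\ge0$ and $s<t$, the Li--Yau inequality \cite{LY} states that
\begin{equation}\label{LY}
P_sf(x)\le(t/s)^{n/2}\,e^{d(x,y)^2/(2(t-s))}P_tf(y).
\end{equation}
Comparison of the radial process with a Bessel process \cite[\S3.5]{Hsu} gives, for the heat kernel,
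\begin{equation}\label{bessel}
\int e^{d(x,y)^2/(4t)}p_t(x,y)\,d\mu(y)\le2^{n/2}.
\end{equation}
For $0\le g\le1$ and $v=P_tg$, the reverse logarithmic Sobolev inequality \cite[Theorem 5.5.2]{BGL} gives
\begin{equation}\label{rls}
t|\nabla v|^2\le2v^2\log(1/v)\le2v^{3/2}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{ricci}]
As in Proposition \ref{bounded}, we may assume that $f\ge0$, that $\|A\|\le1$, and that $A$ vanishes for $t\le t_0$. Run the filling scheme with $J=n$. Let $\Omega'$ be the set where $\sup_{T>0}T^{-1}\int_0^Tu(s)\,ds>1$. The Hopf--Dunford--Schwartz theorem \cite[\S VIII.7]{DS} gives $\mu(\Omega')\le C\|f\|_1$. Put
\[
E=\{\cS_Af>\sqrt n\}\setminus(\Omega\cup\Omega'),\qquad g=1_E,\qquad\varepsilon=1/(4n).
\]

For $y\in E$, averaging \eqref{LY} over times in $[2t,4t]$ gives $u(2t,y)\le2^{n/2+1}$. A second application of \eqref{LY} gives $u(t,x)\le2^{n+1}e^{d(x,y)^2/(2t)}$. Take square roots, integrate against $g(y)p_t(x,y)$, and use \eqref{bessel}. We find that $uv^2\le2^{2n+1}$, and so $(1+u)v^2\le16^n$. Since $v\le1$, it follows that $(1+u)^\varepsilon v^{1/2}\le2$. By \eqref{rls},
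\begin{equation}\label{grad}
(1+u)^\varepsilon|\nabla v|^2\le4v/t .
\end{equation}

For $t\ge t_0$ write $u=u^0+u^1$, where $u^1(t)=\sum_{t_i\le t/2}P_{t-t_i}k_i$. Both terms are nonnegative by \eqref{split}, and \eqref{LY} gives $u^1\le2^{n/2}P_th\le2^{n/2}$. Where $u^0\le1+u^1$, we therefore have $(1+u)^{1+\varepsilon}\le C(1+u^1)$. Elsewhere $1+u\le2u^0$. Using \eqref{grad} in the second case, we obtain
\[
(1+u)^{1+\varepsilon}|\nabla v|^2\le C(1+u^1)|\nabla v|^2+8u^0v/t .
\]
By Lemma \ref{stopped}, the integral of the first term is at most $C\|g\|_2^2$.

For the second term, let $t_j$ be the first grid point with $t_j\ge2t$. Then $t\le t_j-t\le(1+2/n)t$, so $v(t)\le e\,P_{t_j-t}g$ by \eqref{LY}. Since $gw_j=0$, formula \eqref{split} gives
\[
\int u^0(t)v(t)\le e\int g\sum_{t/2<t_i\le t_j}P_{t_j-t_i}k_i\le e\sum_{t/2<t_i\le4t}\|k_i\|_1 .
\]
Integrating against $dt/t$, we get $\iint_{t>t_0}u^0v/t\le C\|f\|_1$.

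Cauchy--Schwarz with the weight $(1+u)^{1+\varepsilon}$ and Lemma \ref{energy}(a) now yield
\[
\sqrt n\,\mu(E)\le\iint_{t>t_0}|\nabla u||\nabla v|\le C(n\|f\|_1)^{1/2}\big(\|f\|_1+\mu(E)\big)^{1/2}.
\]
Thus $\mu\{\cS_Af>\sqrt n\}\le C\|f\|_1$. Apply this also to $-A$, and use homogeneity.
\end{proof}

\subsection{Euclidean space}

The example is a random cloud of points. Their heat kernels are still essentially disjoint at time $1$, but they are well mixed at time $2$.

\begin{proof}[Proof of the lower bound in Theorem \ref{ricci}]
Since $\cS_I$ is the identity, we may assume that $n$ is large. Let $\mathcal T=[1,1.1]$ and $\rho=(7\pi)^{-n/2}$. Let $\eta=\sum_i\delta_{y_i}$ be a Poisson process of intensity $\rho$ in a large cube $Q$, whose side is a multiple of $2\pi$. Put $u(t)=p_t*\eta$.

Choose $A$ with $\|A\|\le1$, depending on $\eta$ and vanishing for $t\notin\mathcal T$, such that
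\[
A\nabla u(t,z)=\min\{|\nabla u|,\tfrac12\sqrt n\,u\}\,\sin(z_1)\,e_1,\qquad t\in\mathcal T .
\]
Then $\cS_A\eta=-\int_{\mathcal T}\operatorname{div}P_t(A\nabla u)\,dt$. Let $F$ be the function obtained by replacing the minimum with $\frac12\sqrt n\,u$. As $\|\partial_1p_t\|_1\le1$ for $t\in\mathcal T$,
\[
\|\cS_A\eta-F\|_1\le\frac{\sqrt n}2\int_{\mathcal T}\int u\,1_{\{|\nabla u|<\sqrt n\,u/2\}}\,dz\,dt .
\]

By the Mecke formula \cite[Theorem 4.1]{LP}, the expectation of the inner integral is $\rho|Q|$ times the probability that
\begin{equation}\label{bad}
|\nabla p_t(w)+\nabla u(t,y+w)|<\tfrac12\sqrt n\,\big(p_t(w)+u(t,y+w)\big).
\end{equation}
Here $y$ is uniform in $Q$, $w$ has density $p_t$, and $y,w,\eta$ are independent.

With probability $1-o(1)$ we have $0.9\,nt\le|w|^2\le1.1\,nt$. In that case
\[
p_t(w)\ge(2\pi te^{1.1})^{-n/2}\ge(1.05)^{n/2}\rho,\qquad|\nabla p_t(w)|\ge0.9\sqrt n\,p_t(w).
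\]
On the other hand, $\E u\le\rho$ and $\E|\nabla u|\le\sqrt n\,\rho$ at every point. By Markov's inequality, \eqref{bad} has probability $o(1)$, uniformly in $Q$ and $t\in\mathcal T$. Hence
\[
\E\|\cS_A\eta-F\|_1=o(1)\sqrt n\,\rho|Q| .
\]

Next, $F(x)=\sum_iK(x,y_i)$, where
\[
K(x,y)=-\frac{\sqrt n}2\int_{\mathcal T}\int\partial_1p_t(x-z)\sin(z_1)\,p_t(z-y)\,dz\,dt .
\]
We have $\int_{\R^n}K(x,y)\,dy=-c_0\sqrt n\cos x_1$, with $c_0=\frac12\int_{\mathcal T}e^{-t/2}dt$. In the last $n-1$ variables the two kernels combine into a heat kernel at time $2t\ge2$. Therefore
\[
\operatorname{Var}F(x)\le\rho\int K(x,y)^2\,dy\le Cn\rho\,(8\pi)^{-n/2}=Cn\rho^2(7/8)^{n/2}.
\]
For fixed $n$, the average over $x\in Q$ of $\int_{Q^c}|K(x,y)|\,dy$ tends to $0$ as $Q$ grows. So, for $Q$ large enough,
\[
\E\int_Q\big|\cS_A\eta+c_0\sqrt n\,\rho\cos x_1\big|\,dx=o(1)\sqrt n\,\rho|Q| .
\]

We have $|\cos x_1|\ge1/2$ on two thirds of $Q$. By Markov's inequality, there is a configuration with at most $3\rho|Q|$ points for which $|\cS_A\eta|>c_0\sqrt n\,\rho/4$ on at least half of $Q$. Fix this configuration and its matrix $A$, and take $f=p_s*\eta$. Then $\|f\|_1\le3\rho|Q|$, and $\cS_Af\to\cS_A\eta$ in $L^2$ as $s\to0$. For small $s$ it follows that $\|\cS_Af\|_{1,\infty}\ge c\sqrt n\,\|f\|_1$.
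\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Ban} R. Ba\~nuelos, The foundational inequalities of D. L. Burkholder and some of their ramifications, \emph{Illinois J. Math.} 54 (2010), 789--868.

\bibitem{BB} R. Ba\~nuelos and F. Baudoin, Martingale transforms and their projection operators on manifolds, \emph{Potential Anal.} 38 (2013), 1071--1089.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, The Br\'ezis--Strauss decomposition and its applications, arXiv:2612.06870.

\bibitem{BO} R. Ba\~nuelos and A. Os\c ekowski, Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space, \emph{J. Funct. Anal.} 269 (2015), 1652--1713.

\bibitem{Bur} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

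\bibitem{CO} R. V. Chacon and D. S. Ornstein, A general ergodic theorem, \emph{Illinois J. Math.} 4 (1960), 153--160.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.

\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} 34 (1970), 43--68.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge Univ. Press, 2017.

\bibitem{LLL} B. Li, J. Li and J. Li, A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup, arXiv:2610.21847.

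\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{Orn} D. Ornstein, On the pointwise behavior of iterates of a self-adjoint operator, \emph{J. Math. Mech.} 18 (1968), 473--477.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.

\bibitem{Per} M. Perlmutter, On a class of Calder\'on--Zygmund operators arising from projections of martingale transforms, arXiv:1311.5905.

\bibitem{Ros} H. Rost, The stopping distributions of a Markov process, \emph{Invent. Math.} 14 (1971), 1--16.

\bibitem{SS} D. Spector and C. B. Stockdale, The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{Ste} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

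\bibitem{Tao} T. Tao, Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group, \emph{Forum Math. Sigma} 3 (2015), e27.

\end{thebibliography}
\end{document}
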